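\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Vor}{\mathcal A_g^{\mathrm{Vor}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Had}{\operatorname{Had}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\fl}{\mathfrak f}
\newcommand{\DD}{\mathsf D}

\begin{document}

\title{Growth of the Cohomology of the Second Voronoi Compactification of $\A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational cohomology of the second Voronoi compactification of the moduli space of principally polarised abelian varieties does not stabilise in any positive even degree. Its Picard number is at least $\lfloor g/2\rfloor+1$ for $g\geq3$, and its Betti number in any fixed even degree $\geq 8$ is at least $2^{g^2/32-O(g\log g)}$. The classes are polynomials in Cartier divisors on a level cover. These divisors are obtained by averaging Delaunay interpolants over torsion points, and by taking Hadwiger invariants of the faces of Voronoi polytopes.
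\end{abstract}

\maketitle

\section{Stable cohomology of compactifications of $\A_g$}

Let $\A_g$ be the moduli space of complex principally polarised abelian varieties of dimension $g$. Its second Voronoi compactification $\Vor$ is the normalisation of the main component of Alexeev's moduli space of stable semiabelic pairs \cite{Alexeev}. We recall its definition and the stabilisation problem. Cohomology has rational coefficients throughout.

\subsection{Definitions}\label{sect:defs}
Let $\Lambda=\Z^{2g}$ with its standard symplectic form, and let $\Gamma=\mathrm{Sp}(\Lambda)$. For a primitive isotropic sublattice $U\subset\Lambda$, write
\[
L=\operatorname{Hom}(U,\Z),\qquad V=L\otimes\R .
\]
Elements of $\Sym^2U_\R$ are quadratic forms on $V$. Let $\Omega(U)$ be the cone of positive semi-definite forms with rational kernel, and set
\[
\Omega=\bigcup_U\Omega(U)\ \subset\ \Sym^2\Lambda_\R .
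\]
The \emph{support} of $Q\in\Omega$ is the smallest $U$ such that $Q\in\Omega(U)$. Its rank is the rank of $Q$. Any positive definite form on a lattice of rank $\leq g$ determines a $\Gamma$-orbit in $\Omega$.

Let $Q$ be positive definite on $V$. A \emph{Delaunay face} is the convex hull of the set of points where $Q-\xi$ attains its minimum on $L$, for some $\xi\in U_\R$. The \emph{Voronoi face} dual to a Delaunay face $F$ is the set of $\xi$ for which this minimum is attained at every vertex of $F$. The direction spaces of dual faces are each other's annihilators.

For generic $Q$ the Delaunay faces form an $L$-periodic triangulation $T$ of $V$. Let $\sigma_T$ be the closure of the set of forms with Delaunay triangulation $T$. For every $Q\in\sigma_T$, the function which is affine on each simplex of $T$ and equals $Q$ on $L$ is convex. By Voronoi's reduction theory, the $\sigma_T$ are rational polyhedral cones which cover $\Omega(U)$. As $U$ varies, these cones and their faces form a decomposition $\Sigma$ of $\Omega$ with finitely many $\Gamma$-orbits. The associated toroidal compactification \cite{AMRT,Namikawa} is $\Vor$.

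\subsection{Known results}
The group $H^k(\A_g)$ is independent of $g$ for $g\gg k$ by a theorem of Borel \cite{Borel}. Charney and Lee \cite{CL} proved the same for the Satake compactification. The corresponding problem for toroidal compactifications was raised in \cite[Section~6]{Grushevsky}, and is discussed in \cite{GHT,GHT2,HT}. The following is known.
\begin{enumerate}
\item Grushevsky, Hulek and Tommasi \cite{GHT} proved that the cohomology of the perfect cone compactification stabilises close to the top degree. They also proved stabilisation in low degrees for the matroidal locus, which is a Zariski open subset of $\Vor$.
\item The number of boundary divisors of $\Vor$ tends to infinity, because the root lattices $\DD_m$, $m\geq4$, span rays of $\Sigma$ \cite{BG}. Thus there is no stabilisation close to the top degree.
\item The Picard number of $\A_4^{\mathrm{Vor}}$ is $3$ \cite{HS}. Computations of the cohomology for $g\leq4$ are surveyed in \cite{HT}.
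\end{enumerate}

\subsection{Comments and questions}
Statement (2) does not settle what happens in low degrees. For $g\geq5$ the decomposition $\Sigma$ is not simplicial, and the stack $\Vor$ is singular in codimension $3$ \cite{DHS}. Poincar\'e duality is not available, and a boundary divisor need not define a class in $H^2$. To obtain a $\Q$-Cartier boundary divisor one needs a function on $\Omega$ which is linear on every cone of $\Sigma$, and these cones have been classified only in small rank. This leaves two questions:
\begin{enumerate}
\item Does $H^k(\Vor)$ stabilise for fixed $k$?
\item If not, is its dimension at least bounded by a polynomial in $g$?
\end{enumerate}

\section{Overview of contents}

\subsection{Main results}
The answer to the first question is negative in every positive even degree.

\begin{thm}\label{thm:A}
For $g\geq3$, the classes of $\Q$-Cartier divisors span a subspace of $H^2(\Vor)$ of dimension at least $\lfloor g/2\rfloor+1$. For all $d,s\geq1$ and $g\geq d(2s+1)$,
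\[
\dim H^{2d}(\Vor)\ \geq\ \binom{s+d-1}{d}.
\]
\end{thm}

From degree $8$ onwards, the answer to the second question is also negative.

\begin{thm}\label{thm:B}
Let $d\geq4$, $k\geq1$ and $g\geq 8k+6+d$. Then
\[
\dim H^{2d}(\Vor)\ \geq\ \frac{2^{2k^2}}{\big(2^{4k+1}\,(8k+6)!\,(8k+7)!\big)^2}.
\]
In particular, for fixed $d\geq4$ one has $\dim H^{2d}(\Vor)\geq 2^{g^2/32-O(g\log g)}$.
\end{thm}

\subsection{Method}
We construct functions of a quadratic form which are defined in all ranks at once, are equivariant for changes of basis, and are linear on the cones of $\Sigma$. In Section~\ref{sect:classes} we show that a polynomial of degree $d$ in such functions gives a non-zero cohomology class as soon as it is non-zero on one form of rank $\leq g-d$. It therefore suffices to evaluate on well-chosen lattices, and no classification of cones is required.

For Theorem~\ref{thm:A} the functions are averages over torsion points, and the test lattices are the $\DD_m$ (Section~\ref{sect:torsion}). For Theorem~\ref{thm:B} we attach a function to every isotropic flag (Section~\ref{sect:flags}). Only $2^{O(g\log g)}$ of these are non-zero at any one form. On the other hand, pairs of flags whose functions are simultaneously non-zero occur in about $2^{g^2/32}$ different relative positions (Section~\ref{sect:growth}). Comparing the two numbers gives the bound.

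\subsection{Questions}
Our results are lower bounds only. The bound on the Picard number is attained for $g=3,4$, and we do not know whether it is attained in general. We also do not know whether the growth in degrees $4$ and $6$ is faster than polynomial. The method says nothing about odd degrees.

\subsection{Related work}
The analysis of a boundary stratum by symplectic invariant theory, and the use of invariant polynomials in boundary divisors on a level cover, both appear in \cite{GHT}. Section~\ref{sect:classes} adapts them to non-simplicial cones. The functions of Section~\ref{sect:torsion} are essentially support functions of the periodic secondary polyhedra of Alexeev \cite{Alexeev}, which go back to the secondary polytopes of \cite{GKZ}. What we add is a computation which shows that many of them are independent. The invariants of polytopes in Section~\ref{sect:flags} are due to Hadwiger \cite{Hadwiger}. The lattices in Section~\ref{sect:growth} are built by the classical device of lamination; see \cite{SSV} for a different construction of arithmetically complicated Delaunay faces. For other recent work on the low degree cohomology of compactifications of $\A_g$, see \cite{CPT}.

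\section{Piecewise linear functions and cohomology classes}\label{sect:classes}

We recall how functions on $\Omega$ define divisors, and give a criterion for a polynomial in these divisors to be non-zero.

\subsection{Divisors on level covers}
For $N\geq3$, let $\Gamma(N)\subset\Gamma$ be the principal congruence subgroup, and let $X_N$ be the toroidal compactification of level $N$ defined by $\Sigma$. The finite group $G=\Gamma/\Gamma(N)$ acts on $X_N$ with quotient $\Vor$, so that
\[
H^\bullet(\Vor)=H^\bullet(X_N)^G .
\]

\begin{defn}
Let $\PL_N$ be the $\Q$-vector space of $\Gamma(N)$-invariant functions $\Omega\to\R$ whose restriction to each closed cone of $\Sigma$ is linear with rational coefficients.
\end{defn}

The boundary divisors $D_\rho$ of $X_N$ correspond to the $\Gamma(N)$-orbits of rays $\rho$ of $\Sigma$. For $h\in\PL_N$ set $D_h=\sum_\rho h(v_\rho)D_\rho$, where $v_\rho$ is the primitive generator of $\rho$ in the lattice of level $N$. In each toric chart, a multiple of $D_h$ is the divisor of a monomial. Hence $D_h$ is $\Q$-Cartier, and $h\mapsto[D_h]$ extends to a $G$-equivariant map
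\[
\mathrm{cl}\colon\ \Sym^d\PL_N\longrightarrow H^{2d}(X_N).
\]
An element of $\Sym^d\PL_N$ can also be evaluated at any point of $\Omega$.

\subsection{Detecting cohomology classes}

\begin{prop}\label{prop:detect}
Let $\Phi\in\Sym^d\PL_N$, where $d\geq1$. If $\mathrm{cl}(\Phi)=0$, then $\Phi(Q)=0$ for every $Q\in\Omega$ of rank at most $g-d$.
\end{prop}

\begin{proof}
Let $U$ be the support of $Q$, and let $\sigma\in\Sigma$ be the cone containing $Q$ in its relative interior. Put $H=(U^\perp/U)_\Q$, which is symplectic of dimension $\geq2d$. Put $M=(\Sym^2U_\Q)^\vee$, and let $\sigma^\perp\subset M$ be the annihilator of $\sigma$.

We use the standard description of the stratum attached to $\sigma$ \cite{AMRT,Namikawa,GHT}. Over a point of the boundary component of $U$ there is an abelian variety $B$ with $H_1(B)=U_\Q\otimes H$, and a principal torus bundle $\mathcal T\to B$ with rational character group $M$. Its Chern class map
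\[
c\colon\ M\longrightarrow H^2(B)=\textstyle\bigwedge^2(U_\Q\otimes H)^\vee
\]
is dual to the commutator in the unipotent radical of the stabiliser of $U$. Up to a non-zero scalar, it is the tensor product with the symplectic form on $H$.

Let $\mathcal T_\sigma$ be the quotient of $\mathcal T$ with characters $\sigma^\perp$. It is the closed stratum of the toric bundle defined by $\sigma$, and it maps to $X_N$. If $h\in\PL_N$ agrees on $\sigma$ with $\chi\in M$, then $D_h$ is the divisor of $\chi$ on this toric bundle. Therefore, up to a fixed sign, $[D_h]$ and $c(\chi)$ have the same pull-back to $\mathcal T_\sigma$. It follows that there is a polynomial $\Psi\in\Sym^dM$, equal to $\Phi$ on $\sigma$, such that $c(\Psi)\in H^{2d}(B)$ pulls back to zero on $\mathcal T_\sigma$.

Since $B$ is a torus, the cohomology of $\mathcal T_\sigma$ is computed by the Koszul complex $H^\bullet(B)\otimes\bigwedge\sigma^\perp$ with differential $c$. The kernel of $H^\bullet(B)\to H^\bullet(\mathcal T_\sigma)$ is thus the ideal generated by $c(\sigma^\perp)$, and
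\begin{equation}\label{eq:ideal}
c(\Psi)=\sum_i c(\chi_i)\,\alpha_i,\qquad \chi_i\in\sigma^\perp,\quad \alpha_i\in H^{2d-2}(B).
\end{equation}
The reductive group $\mathrm{Sp}(H)$ acts on the algebra $H^\bullet(B)$ and fixes $c(M)$. By projecting onto invariants, we may assume that the $\alpha_i$ are invariant.

For $2j\leq\dim H$, the invariants in $(H^\vee)^{\otimes 2j}$ have a basis indexed by the perfect matchings of the $2j$ factors. This is the content of the fundamental theorems of invariant theory \cite[Chapter~VI]{Weyl}. Tensoring with $(U_\Q^\vee)^{\otimes2j}$ and antisymmetrising shows that
\[
c\colon\ \Sym^jM\longrightarrow H^{2j}(B)^{\mathrm{Sp}(H)}
\]
is an isomorphism for $j\leq d$. By \eqref{eq:ideal}, $\Psi$ lies in $\sigma^\perp\cdot\Sym^{d-1}M$. Hence $\Phi(Q)=\Psi(Q)=0$.
\end{proof}

\begin{cor}\label{cor:detect}
Let $r\leq g-d$. Then $\dim H^{2d}(\Vor)$ is at least the dimension of the space of functions obtained by evaluating $(\Sym^d\PL_N)^G$ on forms of rank $\leq r$.
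\end{cor}

\subsection{The Delaunay interpolant}
For $Q\in\Omega(U)$, let $f_Q$ be the largest convex function on $V$ such that $f_Q\leq Q$ on $L$. Set $\varphi_Q=f_Q-Q$.

\begin{lem}\label{lem:interp}
The function $f_Q$ has the following properties.
\begin{enumerate}
\item[(i)] If $Q\in\sigma_T$, then $f_Q$ is affine on each simplex of $T$ and equals $Q$ on $L$. In particular, $Q\mapsto f_Q$ is linear on $\sigma_T$.
\item[(ii)] If $Q\in\Omega(U')$ with $U'\subset U$, then $f_Q$ is the pull-back of the corresponding function on $V'$ along the projection $V\to V'$.
\item[(iii)] The function $\varphi_Q$ is $L$-periodic. If $Q$ is positive definite, then $\varphi_Q>0$ outside $L$.
\end{enumerate}
\end{lem}

\begin{proof}
The function described in (i) is convex, and hence $\leq f_Q$. The opposite inequality follows from the convexity of $f_Q$ on each simplex.

In (ii), $f_Q$ is convex and invariant under the lattice $\ker(L\to L')$. It is therefore constant on the fibres of $V\to V'$. The statement follows from the maximality of both functions.

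Periodicity holds because $Q(x+v)-Q(x)$ is affine in $x$ for every $v\in L$. Positivity follows from (i) and the strict convexity of $Q$.
\end{proof}

\section{Averages over torsion points}\label{sect:torsion}

In this section we define a sequence of $\Gamma$-invariant functions and prove Theorem~\ref{thm:A}.

\subsection{Definition and first properties}

\begin{defn}
For $n\geq1$ and $Q\in\Omega(U)$, let $F_n(Q)$ be the mean value of $\varphi_Q$ on the finite group $\frac1nL/L$.
\end{defn}

By Lemma~\ref{lem:interp}(ii), this does not depend on $U$. By Lemma~\ref{lem:interp}(i), $F_n$ is a $G$-invariant element of $\PL_N$ for every $N$. By Lemma~\ref{lem:interp}(iii), $F_2(Q)>0$ for all $Q\neq0$. Finally, the Delaunay faces of an orthogonal sum are products of Delaunay faces, and so
\begin{equation}\label{eq:additive}
F_n(Q\oplus Q')=F_n(Q)+F_n(Q').
\end{equation}

\subsection{The root lattices $\DD_m$}
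For $m\geq2$, let $\DD_m$ be the lattice of vectors in $\Z^m$ with even coordinate sum, with the form $\sum x_i^2$.

\begin{prop}\label{prop:Dm}
For even $m\geq2$, the function $n\mapsto F_n(\DD_m)$ is a polynomial in $1/n$ of degree exactly $m$.
\end{prop}

\begin{proof}
The maximal Delaunay faces of $\DD_m$ are of two kinds \cite[Chapter~4]{CS}. The first are the cross-polytopes $|x-p|_1\leq1$ centred at the points $p\in\Z^m\setminus\DD_m$. The second, which occur for $m\geq 3$, are the convex hulls of the even vertices of the unit cubes. It follows that
\begin{equation}\label{eq:phiD}
\varphi(x)=\sum_{i=1}^m\{x_i\}(1-\{x_i\})+\sum_{p\in\Z^m\setminus\DD_m}\max(0,1-|x-p|_1),
\end{equation}
where braces denote fractional parts. Indeed, the right-hand side vanishes on $\DD_m$. It equals $1-\sum(x_i-p_i)^2$ on the cross-polytope with centre $p$, and its second sum vanishes on faces of the second kind. So it becomes affine on every face after adding $\sum x_i^2$.

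Each coordinate maps $\DD_m$ onto $\Z$, so the first sum in \eqref{eq:phiD} has mean value $m(1-n^{-2})/6$. The points $p$ form a single coset of $\DD_m$. Moreover, $p+y/n$ lies in $\frac1n\DD_m$ if and only if $y\in\Z^m$ and $|y|_1\equiv n\pmod 2$. Therefore
\begin{equation}\label{eq:FnD}
F_n(\DD_m)=\frac m6\big(1-n^{-2}\big)+\frac{e_m(n)}{n^{m+1}},
\qquad
e_m(n)=\sum_{|y|_1\equiv n\ (2)}\max(0,n-|y|_1).
\end{equation}
The generating series of $e_m$ is
\begin{equation}\label{eq:gen}
\sum_{n\geq0}e_m(n)t^n=\Big(\frac{1+t}{1-t}\Big)^m\frac{2t^2}{(1-t^2)^2}
=\frac{2t^2(1+t)^{m-2}}{(1-t)^{m+2}} .
\end{equation}
This rational function vanishes at infinity and has its only pole at $t=1$. Hence $e_m$ is a polynomial of degree $m+1$ with $e_m(0)=0$. Putting $t=e^{-w}$, we find
\[
e_m(n)=\Res_{w=0}\ \frac{\coth^m(w/2)}{2\sinh^2w}\,e^{nw}\,{\rm d}w .
\]
Differentiate at $n=0$ and substitute $u=\tanh(w/2)$. For even $m$ this gives
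\[
e_m'(0)=\frac12\Res_{u=0}\frac{(1-u^2)\operatorname{artanh}u}{u^{m+2}}\,{\rm d}u
=\frac12\Big(\frac1{m+1}-\frac1{m-1}\Big)=-\frac1{m^2-1}.
\]
By \eqref{eq:FnD}, $F_n(\DD_m)$ is a polynomial in $1/n$ of degree at most $m$. The coefficient of $n^{-m}$ is $-1/(m^2-1)$ if $m\geq4$, and $-2/3$ if $m=2$.
\end{proof}

\begin{cor}\label{cor:dual}
If $2s\leq g$, there exist rational linear combinations $\theta_1,\dots,\theta_s$ of the $F_n$ such that $\theta_i(\DD_{2j})=\delta_{ij}$ for $1\leq i,j\leq s$.
\end{cor}

\begin{proof}
The functions $n\mapsto F_n(\DD_{2j})$ are linearly independent by Proposition~\ref{prop:Dm}. Hence the rational matrix $(F_n(\DD_{2j}))_{n\geq1,\,j\leq s}$ has rank $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Take $s=\lfloor g/2\rfloor$. The divisors $D_{\theta_i}$ are $G$-invariant, and descend to $s$ linearly independent $\Q$-Cartier divisors supported on the boundary $\partial$ of $\Vor$. Let $q=\dim_{\mathbb C}\A_g$. The map $H_{2q-2}(\partial)\to H_{2q-2}(\Vor)$ is injective, because its kernel is a quotient of the Borel--Moore homology group
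\[
H^{\mathrm{BM}}_{2q-1}(\A_g)\cong H^1(\A_g)=0 .
\]
By capping with the fundamental class, we see that the classes of these divisors are independent in $H^2(\Vor)$. They restrict to zero on $\A_g$, whereas the Hodge class $\lambda_1$ does not for $g\geq3$. This proves the first statement.

Now let $g\geq d(2s+1)$. Suppose that a homogeneous polynomial $P$ of degree $d$ is such that $P(\theta_1,\dots,\theta_s)$ vanishes on all forms of rank $\leq2sd$. Evaluate it on orthogonal sums of at most $d$ of the forms $t_j\DD_{2j}$, where $t_j>0$. By \eqref{eq:additive}, $P$ vanishes on every coordinate subspace of dimension $\leq d$. Each monomial of $P$ involves at most $d$ variables, so $P=0$. The second statement now follows from Corollary~\ref{cor:detect}. \qed

\section{Functions associated to isotropic flags}\label{sect:flags}

We construct a much larger supply of functions which are linear on the cones of $\Sigma$. They are permuted by $\Gamma$, and only finitely many are non-zero on any given cone.

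\subsection{Hadwiger invariants}
Fix $m\geq1$. A \emph{flag} $\fl$ is a chain $0=U_0\subset U_1\subset\dots\subset U_m$ of primitive isotropic sublattices of $\Lambda$, where $U_i$ has rank $i$, together with an orientation of each $U_i/U_{i-1}$.

Say that a polytope $P$ is \emph{parallel} to $U_i$ if it lies in a translate of $(U_i)_\R$. In that case, let $P^+$ and $P^-$ be its highest and lowest faces with respect to the oriented line $(U_i/U_{i-1})_\R$. They are parallel to $U_{i-1}$. Let $\Had_1(P)$ be the lattice length of $P$, and define recursively
\[
\Had_i(P)=\Had_{i-1}(P^+)-\Had_{i-1}(P^-),\qquad \Had_\fl=\Had_m .
\]

\begin{lem}\label{lem:Had}
Let $P$ be a polytope parallel to $U_m$.
\begin{enumerate}
\item[(i)] The function $\Had_\fl$ is translation invariant, positively homogeneous of degree one, and additive under Minkowski sums.
\item[(ii)] $\Had_\fl(-P)=(-1)^{m-1}\Had_\fl(P)$.
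\item[(iii)] If $\Had_\fl(P)\neq0$, then $P$ has a chain of faces $P_1\subset\dots\subset P_m=P$ such that $P_i$ has direction space $(U_i)_\R$. If $P$ is a simplex, the converse holds.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$. Statement (i) holds because $P\mapsto P^\pm$ commutes with translations, positive dilations and Minkowski sums. Statement (ii) holds because $(-P)^\pm=-P^\mp$.

If $\Had_m(P)\neq0$ and $m\geq 2$, then $P^+\neq P^-$, and $\Had_{m-1}$ is non-zero on one of them. This gives the chain in (iii). If $P$ is a simplex with such a chain, then one of $P^\pm$ is $P_{m-1}$ and the other is a point. Hence $\Had_\fl(P)=\pm\Had_1(P_1)\neq0$.
\end{proof}

\subsection{Definition of the flag functions}
Let $U\supset U_m$ be primitive and isotropic, and let $V_0\subset V$ be the annihilator of $U_m$. For $Q\in\Omega(U)$ and $z\in V$, the subdifferential $\partial f_Q(z)$ is a polytope in $U_\R$. If $Q$ is positive definite, it is the Voronoi face dual to the Delaunay face which contains $z$ in its relative interior.

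For almost every $z\in V_0$, the restriction of $f_Q$ to $V_0$ is affine near $z$, and then $\partial f_Q(z)$ is parallel to $U_m$. Translating $z$ by an element of $L$ translates this polytope. We may therefore set
\begin{equation}\label{eq:hdef}
h_\fl(Q)=\int_{V_0/(L\cap V_0)}\Had_\fl\big(\partial f_Q(z)\big)\,{\rm d}z ,
\end{equation}
where ${\rm d}z$ is the Haar measure of total mass one.

Let $U'\subset U$ be the support of $Q$. By Lemma~\ref{lem:interp}(ii), $\partial f_Q(z)$ lies in $U'_\R$ and depends only on the image of $z$ in $V'$. If $U_m\subset U'$, then \eqref{eq:hdef} is unchanged on replacing $U$ by $U'$. If $U_m\not\subset U'$, the integrand vanishes by Lemma~\ref{lem:Had}(iii). The following definition is therefore consistent with \eqref{eq:hdef} for every $U\supset U_m$.

\begin{defn}
Define $h_\fl\colon\Omega\to\R$ by \eqref{eq:hdef} if the support of $Q$ contains $U_m$, and by $h_\fl(Q)=0$ otherwise.
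\end{defn}

Clearly $h_{\gamma\fl}(\gamma Q)=h_\fl(Q)$ for all $\gamma\in\Gamma$.

\begin{prop}\label{prop:flags}
The function $h_\fl$ is linear with rational coefficients on every cone of $\Sigma$. If $U$ has rank $r$ and $\sigma_T\subset\Omega(U)$, then the number of flags $\fl$ such that $h_\fl$ is not identically zero on $\sigma_T$ is at most
\[
\nu(m,r)=2^m\,r!\,(r+1)! .
\]
\end{prop}

\begin{proof}
If $U\not\supset U_m$, then $h_\fl$ vanishes on $\Omega(U)$. Otherwise it is given there by \eqref{eq:hdef}. The subdifferential of a sum of convex functions is the Minkowski sum of their subdifferentials. By Lemmas~\ref{lem:interp}(i) and~\ref{lem:Had}(i), $h_\fl$ is additive and positively homogeneous on $\sigma_T$, and hence linear. If $Q$ is rational, the integrand is constant and rational on the cells of a rational polyhedral decomposition, so $h_\fl(Q)\in\Q$.

Suppose that $h_\fl$ is not identically zero on $\sigma_T$. Then it is non-zero at some $Q$ with Delaunay triangulation $T$. By Lemma~\ref{lem:Had}(iii), the $(U_i)_\R$ are the direction spaces of a chain of Voronoi faces. They are therefore determined by a chain of faces of $T$, of prescribed dimensions. Modulo $L$, there are at most $r!$ maximal simplices in $T$, since each has volume at least $1/r!$. Each has $(r+1)!$ maximal chains of faces, and there are $2^m$ choices of orientations.
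\end{proof}

\subsection{Passing to a finite level}\label{sect:level}
The group $\Gamma$ acts transitively on flags, so the set of $\Gamma(N)$-orbits of flags is finite. For such an orbit $a$, put
\[
h_a=\sum_{\fl\in a}h_\fl .
\]
By Proposition~\ref{prop:flags}, the sum is finite on each cone, and $h_a\in\PL_N$. The group $G$ permutes the $h_a$.

\begin{lem}\label{lem:level}
If $N$ is sufficiently large, then for every $Q\in\Omega$ and every orbit $a$, at most one term of the sum $h_a(Q)$ is non-zero.
\end{lem}

\begin{proof}
A flag is determined by the oriented generators of the lines $\bigwedge^iU_i\subset\bigwedge^i\Lambda$, and $\Gamma(N)$ preserves these vectors modulo $N$. So any two distinct flags are inequivalent under $\Gamma(N)$ once $N$ is large. Since $\Gamma(N)$ is normal in $\Gamma$, it suffices to treat finitely many cones. Each of them involves only finitely many flags.
\end{proof}

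For every orbit $\tau$ of $G$ on the set of pairs $(a,a')$, define
\begin{equation}\label{eq:Phi}
\Phi_\tau=\sum_{(a,a')\in\tau}h_a^2\,h_{a'}^2\ \in\ (\Sym^4\PL_N)^G .
\end{equation}
The squares prevent cancellations. They are the reason for the restriction $d\geq4$ in Theorem~\ref{thm:B}.

\section{Lattices with prescribed Voronoi faces}\label{sect:growth}

We show that many simplices occur as Voronoi faces in such a way that \eqref{eq:hdef} can be computed, and deduce Theorem~\ref{thm:B}.

\subsection{Admissible sequences}

\begin{defn}
A sequence of positive integers $(b_0,\dots,b_m)$ with $b_0=b_m=1$ is \emph{admissible} if there exist generators $u_0,\dots,u_m$ of $\Z^m$, each of which is plus or minus a non-zero vector in $\{0,1\}^m$, such that $\sum_j b_ju_j=0$.
\end{defn}

\begin{lem}\label{lem:count}
For $m=4k+1$, there are at least $2^{2k^2}$ admissible sequences whose terms are all $\leq2^k$.
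\end{lem}

\begin{proof}
Choose any integers $1\leq n_1,\dots,n_{2k}\leq2^k$, and set
\[
(c_0,\dots,c_m)=\big(1;\ -1,1,-2,2,\dots,-2^{k-1},2^{k-1};\ -n_1,\dots,-n_{2k};\ -1\big).
\]
By binary expansion, for every $j\geq1$ there is a set $I_j\subset\{0,\dots,j-1\}$ such that $c_j+\sum_{i\in I_j}c_i=0$. Form the $m\times(m+1)$ matrix whose $j$th row is the indicator vector of $I_j\cup\{j\}$. Its columns $w_0,\dots,w_m$ are non-zero and satisfy $\sum c_jw_j=0$. The last $m$ of them form a unitriangular matrix, so they generate $\Z^m$. Take $u_j=\operatorname{sgn}(c_j)w_j$ and $b_j=|c_j|$.
\end{proof}

\subsection{Construction of test forms}

\begin{prop}\label{prop:test}
Let $m\geq3$ be odd, let $g\geq2m+4$, and let $(b_0,\dots,b_m)$ be admissible. There exist $Q\in\Omega$ of rank $2m+4$ and flags $\fl=(U_i)$, $\fl'=(U_i')$ with $U_m=U_m'$, such that $h_\fl(Q)\neq0$, $h_{\fl'}(Q)\neq0$, and
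\begin{equation}\label{eq:index}
U_m/(U_i+U'_{m-i})\cong\Z/b_i\Z\qquad\text{for }1\leq i\leq m-1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a simplex as an intersection of translates.} On $\Z^m$ consider Voronoi's principal form
\[
Q_0(x)=\sum_{0\leq i<j\leq m}(x_i-x_j)^2,\qquad\text{where }x_0=0,
\]
and the centrally symmetric polytope
\[
W=\{\mu\in(\R^m)^\vee\colon\ \mu(x)\leq Q_0(x)\text{ for all }x\in\Z^m\}.
\]
If $u\in\{0,1\}^m$ is non-zero, the minimum of $Q_0$ on $u+2\Z^m$ is attained only at $\pm u$, as one sees term by term. By Voronoi's criterion \cite[Chapter~21]{CS}, each equation $\mu(u_j)=Q_0(u_j)$ therefore defines a facet of $W$. Choose a point $p_j$ in the relative interior of this facet. For $\varepsilon>0$, put
\[
\ell_j=(1-\varepsilon)p_j\quad(0\leq j\leq m),\qquad
\ell_{m+1}=\ell_{m+2}=\tfrac23p_0,\qquad
\ell_{m+3}=\ell_{m+4}=-\tfrac23p_0 .
\]
The $u_j$ span $\R^m$ and satisfy a relation with positive coefficients. Hence
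\[
\Pi=\{\mu\colon\ \mu(u_j)\leq\varepsilon Q_0(u_j)\text{ for }0\leq j\leq m\}
\]
is an $m$-simplex, which shrinks to the origin as $\varepsilon\to0$. We fix $\varepsilon$ so small that
\begin{equation}\label{eq:Pi}
\Pi=\{\mu\colon\ \mu+\ell_j\in W\text{ for }0\leq j\leq m+4\}.
\end{equation}
The right-hand side is always contained in $\Pi$. The opposite inclusion holds for small $\varepsilon$, because $W$ is defined near $p_j$ by a single inequality, and $\pm\frac23p_0$ are interior points of $W$.

\emph{Step 2: the form and the flags.} Let $\mathbf e_0,\dots,\mathbf e_{m+4}$ be the standard basis of $\Z^{m+5}$. Let $Y$ be the root lattice of vectors with coordinate sum zero, and write $\ell(y)=\sum y_j\ell_j$. On $L=\Z^m\oplus Y$ define
\[
Q(x,y)=Q_0(x)-\ell(y)(x)+K|y|^2 .
\]
This is positive definite for large $K$. Embed $U=\operatorname{Hom}(L,\Z)$ in $\Lambda$ as a primitive isotropic sublattice. Let $U_m=\operatorname{Hom}(\Z^m,\Z)$ be the annihilator of $Y$, so that $V_0=Y_\R$. Set
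\[
U_i=\{\mu\in U_m\colon\mu(u_j)=0\text{ for }j>i\},\qquad
U'_i=\{\mu\in U_m\colon\mu(u_j)=0\text{ for }j<m-i\},
\]
with any orientations. Both chains are given by the direction spaces of chains of faces of $\Pi$. By Lemma~\ref{lem:Had}(iii), $\Had_\fl(\Pi)$ and $\Had_{\fl'}(\Pi)$ are non-zero.

The map $\mu\mapsto(\mu(u_j))_j$ identifies $U_m$ with $\{t\in\Z^{m+1}\colon\sum b_jt_j=0\}$. Consider the homomorphism
\[
U_m\longrightarrow\Z/b_i\Z,\qquad t\longmapsto\sum_{j<i}b_jt_j .
\]
It is surjective, since it sends $(1,0,\dots,0,-1)$ to $1$. It vanishes on $U_i$ and on $U'_{m-i}$. Conversely, if $\sum_{j<i}b_jt_j=-b_it'$ with $t'\in\Z$, then $(t_0,\dots,t_{i-1},t',0,\dots,0)$ lies in $U_i$ and differs from $t$ by an element of $U'_{m-i}$. This proves \eqref{eq:index}.

\emph{Step 3: the faces which can contribute.} For almost every $z\in V_0$, the Delaunay face $F$ with $z$ in its relative interior contains a neighbourhood of $z$ in $V_0$. If $F\not\subset V_0$, its dual face has dimension less than $m$ and does not contribute to \eqref{eq:hdef}.

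Suppose then that $F=\{0\}\times S$, where $S\subset Y_\R$ has full dimension. Let $\xi=(\mu,\eta)$ lie in the relative interior of the dual face. We have
\begin{equation}\label{eq:Qxi}
(Q-\xi)(x,y)=Q_0(x)-(\mu+\ell(y))(x)+K|y|^2-\eta(y).
\end{equation}
Setting $x=0$ shows that $S$ is a maximal Delaunay face of $Y$. Letting $x$ vary shows that
\begin{equation}\label{eq:inW}
\mu+\ell(y)\in W\qquad\text{for every vertex $y$ of $S$.}
\end{equation}
Modulo $Y$, there is one maximal Delaunay face of $Y$ for each $1\leq i\leq m+4$. It is a translate of the hypersimplex whose vertices are the sums of $i$ distinct basis vectors \cite[Chapter~4]{CS}.

If $2\leq i\leq m+3$, this hypersimplex has two vertices $y,y'$ with
\[
y-y'=\mathbf e_{m+1}+\mathbf e_{m+2}-\mathbf e_{m+3}-\mathbf e_{m+4}.
\]
Then $\ell(y-y')(u_0)=\frac83Q_0(u_0)$. This contradicts \eqref{eq:inW}, since every element of $W$ has absolute value at most $Q_0(u_0)$ on $u_0$. Therefore, modulo $Y$, we have $S=\pm S_1$, where $S_1$ is the simplex with vertices $\mathbf e_j-\mathbf e_0$ for $0\leq j\leq m+4$.

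\emph{Step 4: the face dual to $S_1$.} Suppose that \eqref{eq:Qxi} is minimal at all vertices of $\{0\}\times S_1$. Its values at these vertices are equal, which determines $\eta$:
\[
K|y|^2-\eta(y)=K\big(|y+\mathbf e_0|^2-1\big).
\]
Moreover \eqref{eq:inW} holds, which by \eqref{eq:Pi} means that $\mu\in\ell_0+\Pi$.

Conversely, take this $\eta$ and any $\mu\in\ell_0+\Pi$. If $y$ is a vertex of $S_1$, then \eqref{eq:Qxi} is non-negative for all $x\in\Z^m$ and vanishes at $x=0$. When $\mu$ is an interior point, it vanishes only at $x=0$. For all other $y\in Y$ we have
\[
|y+\mathbf e_0|^2-1\geq c\,(1+|y|^2),\qquad
Q_0(x)-(\mu+\ell(y))(x)\geq-C\,(1+|y|^2),
\]
with constants $c,C>0$ independent of $x$, $y$, $\mu$ and $K$. Taking $K>C/c$ makes \eqref{eq:Qxi} positive at these points. Thus $\{0\}\times S_1$ is a Delaunay face, and its dual face is a translate of $\Pi$. By symmetry, the face dual to $\{0\}\times(-S_1)$ is a translate of $-\Pi$.

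The simplex $S_1$ has measure $1/(m+4)!$. Since $m$ is odd, Step~3 and Lemma~\ref{lem:Had}(ii) give
\[
h_\fl(Q)=\frac{\Had_\fl(\Pi)+\Had_\fl(-\Pi)}{(m+4)!}=\frac{2\Had_\fl(\Pi)}{(m+4)!}\neq0 .
\]
The same formula holds for $\fl'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $m=4k+1$ and $r=2m+4=8k+6$, so that $r\leq g-d$. Choose $N$ as in Lemma~\ref{lem:level}, and divisible by $(2^k)!$. Let $E$ be the real vector space spanned by the restrictions of the functions
\[
F_2^{\,d-4}\,\Phi_\tau
\]
to forms of rank $\leq r$. By Corollary~\ref{cor:detect}, $\dim H^{2d}(\Vor)\geq\dim E$. Call $\tau$ \emph{visible} if its function has non-zero restriction.

Take a sequence from Lemma~\ref{lem:count}, and let $Q,\fl,\fl'$ be given by Proposition~\ref{prop:test}. Let $a,a'$ be the $\Gamma(N)$-orbits of $\fl,\fl'$, and let $\tau$ be the $G$-orbit of $(a,a')$. By Lemma~\ref{lem:level}, $h_a(Q)$ and $h_{a'}(Q)$ are non-zero. Every term of \eqref{eq:Phi} is non-negative and $F_2(Q)>0$, so $\tau$ is visible.

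The images of $U_i$ and $U'_{m-i}$ in $\Lambda/N\Lambda$ depend only on $a$ and $a'$. Hence the order of the group
\[
\Lambda/(U_i+U'_{m-i}+N\Lambda)
\]
depends only on $\tau$. Since $U_m$ is primitive and $b_i$ divides $N$, this order equals $b_iN^{2g-m}$ by \eqref{eq:index}. Thus $\tau$ determines the sequence $(b_i)$, and at least $2^{2k^2}$ orbits are visible.

On the other hand, there is a set of $\dim E$ forms of rank $\leq r$ on which no non-zero element of $E$ vanishes identically. At each of them, at most $\nu(m,r)$ of the $h_a$ are non-zero by Proposition~\ref{prop:flags}. So at most $\nu(m,r)^2$ of the $\Phi_\tau$ are non-zero there. Every visible $\tau$ has $\Phi_\tau\neq0$ at one of these forms, and we conclude that
\[
2^{2k^2}\leq\nu(4k+1,8k+6)^2\,\dim E .
\]
This is the stated bound. The asymptotic estimate follows by taking $k=\lfloor(g-d-6)/8\rfloor$. \qed

\section{Examples}

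\subsection{The lattice $\DD_4$}
For the form $x^2$ on $\Z$ one has $F_n(x^2)=(1-n^{-2})/6$. Formula \eqref{eq:gen} gives $e_4(n)=(n^5-n)/15$, and hence
\[
F_n(\DD_4)=\tfrac23\big(1-n^{-2}\big)+\tfrac1{15}\big(1-n^{-4}\big).
\]
The function $144F_2-\frac{243}{2}F_3$ vanishes on forms of rank one and takes the value $1$ on $\DD_4$. For $g=4$, it defines a multiple of the exceptional divisor studied in \cite{HS}. The same formula defines a $\Q$-Cartier divisor for every $g$.

\subsection{A Voronoi face in rank ten}
The sequence $(1,1,2,1)$ is admissible, with
\[
u_0=(1,1,0),\quad u_1=(1,0,1),\quad u_2=-(1,1,1),\quad u_3=(0,1,1).
\]
Proposition~\ref{prop:test} produces a form of rank $10$ with a tetrahedral Voronoi face whose facet normals are these four vectors. The two flags satisfy $U_1+U_2'=U_3$, whereas $U_2+U_1'$ has index $2$ in $U_3$. For $N$ sufficiently large, the corresponding class $\mathrm{cl}(\Phi_\tau)\in H^8(\Vor)$ is non-zero whenever $g\geq14$.

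\end{document}
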